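# Persistent backfiring of calcium waves at arbitrarily weak channel noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bär, Falcke, Levine and Tsimring found in simulations that a calcium wave in an array of small channel clusters can leave persistent activity in its wake, while large clusters carry a single pulse. We prove that this state exists in the continuous-time version of their model, and that it does not require small clusters. For an open set of rates, in every dimension, the mean-field equation carries one outgoing pulse and returns to rest. Yet for every sufficiently large finite number $N$ of subunits per cluster, the stochastic model has an active stationary state, and with probability at least $1-e^{-cN}$ a single seed makes the origin fire at arbitrarily late times. The first backfire takes a time exponential in $N$.

---

Cells transmit many signals by waves of calcium, released from internal stores through clusters of channels that calcium first opens and later shuts [1]. A cluster holds finitely many channels, so release is random. Bär, Falcke, Levine and Tsimring [2] introduced a lattice model of this process and observed numerically that a wave can *backfire*: it emits waves in the opposite direction, and these keep the medium active where the deterministic limit would return to rest. They saw this with 20 subunits per cluster but not with 200, and described it as an effect of small clusters. Simulations of related models can be found in [3,4].

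To our knowledge, the existence of this state has not been proved. Foxall and Lanchier [5] treat essentially the same model with two-subunit channels and no inhibition. They show survival for large clusters when the mean-field front expands, and extinction when it retreats. Survival proofs for non-monotone systems with large local populations, such as [6], also inherit persistence from the deterministic limit. For epidemics with one individual per site and temporary immunity, there is an active stationary state in two dimensions when the epidemic with permanent immunity is supercritical [7], and survival on the line when immunity is lost fast enough [8]. None of these results covers a medium with a firing threshold whose deterministic wave leaves nothing behind.

Here we prove persistence in such a medium, however weak the noise. Two rare events compete. A front can fail, or a stray active subunit can wait for its surroundings to recover and then start a new front. We show that the second event is exponentially more likely. Since colliding fronts annihilate, we must also show that long-standing activity is unlikely to vanish suddenly. The invasion of empty gaps plays a similar role in the work of Bramson and Gray [9], and our last step is the standard comparison with oriented percolation [10].

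Each site $i\in\mathbb Z^d$ carries $N$ subunits ($N_s$ in [2]), which are resting, active or inhibited. Let $\rho_i$ and $\mu_i$ be the active and inhibited fractions, and put $s_i=1-\mu_i$. A channel opens when $h\ge2$ subunits are active, so the calcium level is

$$C_i=a\rho_i^h+\alpha\sum_{j\sim i}\rho_j^h\le 1,\qquad a=1-2d\alpha,\qquad 0<\alpha<\frac1{2d}.$$

A subunit at $i$ makes the following transitions:

- resting to active, at rate $C_i$;
- active to resting, at rate $\gamma$;
- resting or active to inhibited, at rate $\beta C_i$;
- inhibited to resting, at rate $\delta$.

For $d=1$ this is the small time step limit of the two-variable model of [2], with $\beta=p^-/p^+$ and with the inhibition of an active subunit counted as one event. The mean-field limit $N=\infty$ is

$$\dot\rho_i=C_i(s_i-\rho_i)-(\beta C_i+\gamma)\rho_i,\qquad \dot s_i=-\beta C_is_i+\delta(1-s_i).\tag{1}$$

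The *seed* is the state in which all subunits at the origin are active and all others rest.

Fix $d,h,\alpha$. Let $K$ be sufficiently large in terms of these, and $\gamma>0$ sufficiently small in terms of $d,h,\alpha,K$. Throughout we assume

$$0<\beta\le1,\qquad \delta\ge K\beta\gamma\theta,\qquad\text{where }\ \theta=K\gamma^{1/(h-1)}.\tag{2}$$

A site is *active* if $\rho_i>0$, and it *fires* when $\rho_i\ge\theta$. Let $\tau_i$ be its first firing time, and put $T_1=1+1/\gamma$. Distances are $\ell^1$ distances. Positive constants $c,c'$ and those in $O(\cdot)$ may change from line to line, but never depend on $N$ or on the initial state.

**Theorem 1 (single pulse).** *There is $\alpha_0(d,h)>0$ with the following property. If $\alpha\le\alpha_0$ and $\delta\le\beta\gamma^{1+1/h}/K$, there is $T_2<\infty$ such that, starting from the seed:*

*(a) In the solution of (1), $(|i|+\log\theta)/e\le\tau_i\le|i|T_1$. Site $i$ reaches $\rho_i\ge e^{-2}/4$, fires only during $[\tau_i,\tau_i+T_2]$, and satisfies $\rho_i(t)=O(e^{-\gamma(t-\tau_i)/2})$ uniformly in $i$.*

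*(b) For large finite $N$, with probability at least $1-e^{-cN}$, no site $i$ fires at a time in $(\tau_i+T_2,\,e^{cN}]$.*

**Theorem 2 (persistent state).** *Under (2) alone, for all sufficiently large finite $N$:*

*(a) Starting from the seed, for each $t\ge0$ the origin fires during $[t,t+e^{c'N}]$ with probability at least $1-e^{-cN}$. In particular, with at least this probability it fires at arbitrarily late times.*

*(b) There is a translation-invariant stationary distribution with almost surely infinitely many active sites. Under it, each site is active with probability at least $e^{-\theta N}$.*

Both theorems apply when $\alpha\le\alpha_0$ and

$$K^2\beta\gamma^{h/(h-1)}\le\delta\le\beta\gamma^{(h+1)/h}/K.$$

This window has nonempty interior for small $\gamma$. For $h=3$ it contains $\delta=\beta\gamma^{7/5}$.

We construct the process from Poisson marks, as in [5]. Each subunit receives activation, inhibition, deactivation and recovery marks at rates $1,\beta,\gamma,\delta$. A mark of the first two kinds at $i$ selects a site: $i$ with probability $a$, and each neighbor with probability $\alpha$. It then samples $h$ subunits there, with replacement, and is *effective* if all of them are active. Effective marks, and marks of the last two kinds, cause their transition whenever the state of the subunit allows it.

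A *chain* is a sequence of activation or inhibition marks at decreasing times, each on a subunit sampled by the preceding mark. Call $x$ *$g$-local* on a time interval if no chain in that interval starting at $x$ samples a subunit at distance $\ge g$ from $x$. In an interval of length $t$, the mean number of chains of $g$ marks starting at $x$ is at most $N(2ht)^g/g!$. Hence, with $V=15h$,

$$P(x\text{ is not $g$-local})\le Ne^{-g}\qquad\text{for integers } g\ge Vt.\tag{3}$$

Being $g$-local depends only on marks at distance $<g$ from $x$, and has two consequences. The history of $x$ is determined by those marks and the initial state. Also, if $x$ is active at some time, then at each earlier time in the interval some site at distance $<g$ is active.

Put $A_i(t)=\int_0^tC_i$. Counting processes with continuous compensators and no common jumps can be represented as independent unit Poisson processes evaluated at their compensators [11]. Thus the four kinds of effective marks on the subunits at $i$ are independent unit Poisson processes, read at the clocks $A_i$, $\beta A_i$, $\gamma t$ and $\delta t$, whatever the neighbors do. We also use two standard bounds. A binomial variable of mean $m$ is below $m/2$ with probability at most $e^{-m/8}$. With at most $N$ trials, it exceeds its mean by $bN$ with probability at most $e^{-2b^2N}$.

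We first show that fronts are reliable. Set

$$c_0=1/440,\qquad \eta=e^{-c_0\theta N}.$$

Equation (1) describes the state probabilities of one subunit driven by $C_i(t)$. The next two lemmas therefore also hold for $N=\infty$, with $\eta=0$ and with counts replaced by their means.

**Lemma 1.** *Suppose $\mu_j(0)\le1/2$.*

*(i) Except with probability $\eta$, $A_j(\tau_j\wedge T_1)\le\theta/c_0$.*

*(ii) If a neighbor $i$ has $\mu_i(0)\le1/2$ and $\rho_i(0)\ge\theta$, then $\tau_j\le T_1$ except with probability $3\eta$.*

*Proof.* Call a subunit at $j$ *sturdy* if it has no effective inhibition mark while $A_j\le2$ and no deactivation mark up to time $T_1$. This has probability at least $e^{-4}$. Let $0<\sigma\le1$. Count the initially uninhibited sturdy subunits that have an effective activation mark by the time $A_j=\sigma$. Their mean number is at least $(N/2)(\sigma/2)e^{-4}\ge2c_0\sigma N$. So, except with probability $e^{-c_0\sigma N/4}$,

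$$\rho_j(t)\ge c_0\sigma\quad\text{whenever } t\le T_1\text{ and }\sigma\le A_j(t)\le2.\tag{4}$$

Taking $\sigma=\theta/c_0$ gives (i).

For (ii), at least $c_0\theta N$ initially active subunits at $i$ are sturdy, except with probability $\eta$. If $A_i(1/\gamma)\le1$, then $\rho_i\ge c_0\theta$ on $[0,1/\gamma]$. Otherwise (4), applied to $i$ with $\sigma=1$, gives $\rho_i\ge c_0$ for one unit of time before $T_1$. In both cases

$$A_j(T_1)\ge\alpha\int_0^{T_1}\rho_i^h\,dt\ge\alpha c_0^h\min(K^{h-1}\theta,1)>\theta/c_0,$$

since $K$ is large and $\theta$ is small. Now apply (i). ∎

Call a site *fresh* if $\mu\le1/4$. The lower bound on $\delta$ in (2) prevents activity below the firing level from spoiling a fresh site.

**Lemma 2.** *If $j$ is fresh at time $0$ and $t\ge1$, then $\mu_j\le1/2$ on $[0,\tau_j\wedge t]$ except with probability $O(t\eta)$.*

*Proof.* Put $k=\lceil2/(\delta T_1)\rceil$ and $A_*=k\theta/c_0$. By (2), $\beta A_*\le(\theta+2/K)/c_0\le1/32$. Except with probability $2e^{-N/512}\le2\eta$, both of the following hold:

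- at most $N/16$ subunits have an effective inhibition mark while $A_j\le A_*$;
- at most $N/8$ initially inhibited subunits have no recovery mark by time $kT_1$.

Then $\mu_j\le1/2$ as long as $A_j\le A_*$. Applying Lemma 1(i) successively at times $0,T_1,\dots,(k-1)T_1$ gives $A_j(\tau_j\wedge kT_1)\le A_*$, except with further probability $k\eta$. If $j$ has not fired by $kT_1$, then $\mu_j(kT_1)\le3/16$. So $j$ is fresh again and we can repeat the argument. ∎

Let $x_0,\dots,x_r$ be a lattice path that is fresh at time $0$. Applying Lemma 2 to each site, and Lemma 1(ii) at each firing time, gives

$$P(\tau_{x_0}\le t,\ \tau_{x_r}>t+rT_1)=O\big(r(t+r)\eta\big).\tag{5}$$

We next examine the wake of the front, under the assumptions of Theorem 1. Put $s_*=\gamma^{1/h}$, and define $\bar u,\alpha_0,L$ by

$$64(2e)^h\bar u^{h-1}=1,\qquad \alpha_0=\frac{\bar u}{48d\,7^h},\qquad \beta L=7+24(2/\bar u)^{h+1}.$$

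In particular $a\ge1/2$. We use the scaled variables $u=\rho/s_*$ and $w=s/s_*$.

**Lemma 3.** *Let $(\rho,s)$ solve (1) at one site with $C=a\rho^h+I(t)$, where $I\ge0$ is bounded and measurable. Assume $\rho(0)\ge\theta$ and $s(0)\ge1/2$, and put $\xi=\gamma t$.*

*(i) The fraction $\rho$ reaches $e^{-2}/4$, and $w\le6$ for $2/\beta\le\xi\le L+2$.*

*(ii) If $I\le2d\alpha(7s_*)^h$ for $4/\beta\le\xi\le L$, then $u\le\bar u/2$ for $L-2\le\xi\le L$.*

*Proof.* While $s\ge5s_*$, the ratio $f=\rho/s$ obeys

$$\dot f=C(1-f)-\gamma f-\delta f(1-s)/s\ge C(1-f)-2\gamma f.$$

Put $s_1=e^{-2}/2$. While $\theta\le f\le1/2$ and $s\ge s_1$, we have $C\ge(s_1f)^h/2\ge8\gamma f$, because $K$ is large. Hence $\dot f\ge C/4$ and $(\log s)^{\displaystyle\cdot}\ge-4\dot f$. It follows that $f$ reaches $1/2$ while $s\ge s_1$. This takes time at most $8s_1^{-h}\theta^{1-h}\le1/\gamma$.

Afterwards $f\ge1/2$ as long as $s\ge5s_*$, since at $f=1/2$ we have $\dot f\ge\gamma[(5/2)^h/4-1]>0$. During this period

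$$\dot s\le-\beta2^{-h-1}s^{h+1}+\delta\le-\beta2^{-h-2}s^{h+1},$$

so $s$ falls to $5s_*$ within a further time $1/(\beta\gamma)$. Since always $dw/d\xi\le\beta/K$, part (i) follows once $K\ge\beta(L+2)$.

For (ii), note that $dw/d\xi\le-\beta u^{h+1}/2+\beta/K$. If $u>\bar u/2$ throughout $[4/\beta,L-2]$, then $w$ decreases there at rate at least $(\beta/4)(\bar u/2)^{h+1}$. It would lose more than $6$, which is impossible. So $u\le\bar u/2$ at some point of this interval. It cannot cross that level again before $\xi=L$, because at that level

$$du/d\xi\le6\big[(\bar u/2)^h+2d\alpha7^h\big]-\bar u/2<0.\qquad∎$$

*Proof of Theorem 1.* Consider a trajectory with the following properties up to a time $t_{\max}$.

1. Only finitely many sites fire.
2. Each site that fires has $\mu_i(\tau_i)\le1/2$, and $|\tau_i-\tau_j|\le T_1$ for its neighbors $j$.
3. On intervals of length at most $(L+2)/\gamma$, the increments of $\rho_i$ and $s_i$ differ by at most $\varepsilon$ from the integrals of the right sides of (1).

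For $N=\infty$, properties 2 and 3 hold with $\varepsilon=0$ and any $t_{\max}$, by Lemmas 1 and 2. The inequality $\dot\rho_i\le\max_{|j-i|\le1}\rho_j$ gives $\rho_i\le e^{et-|i|}$. This yields property 1 and the lower bound on $\tau_i$. The upper bound follows from property 2.

For finite $N$, fix $\varepsilon>0$ and take $t_{\max}=e^{cN}$. By (3), only sites with $|i|\le Vt_{\max}+1$ become active, except with probability $O(\eta)$. Lemmas 1 and 2 give property 2, except with probability $O(t_{\max}^{d+1}\eta)$. The errors in property 3 are martingales with jumps of size $1/N$ at rate $O(N)$. By the exponential martingale inequality [12], each exceeds $\varepsilon$ in a given window of fixed length with probability exponentially small in $N$. For small $c$, all three properties thus hold with probability at least $1-e^{-cN}$.

Put $\xi_i=\gamma(t-\tau_i)$, so that $|\xi_i-\xi_j|\le2$ for neighbors. By Gronwall's inequality, for $0\le\xi_i\le L+2$ the pair $(\rho_i,s_i)$ is within $O(\varepsilon)$ of the solution in Lemma 3 with $I=\alpha\sum_{j\sim i}\rho_j^h$. For small $\varepsilon$, part (i) gives $w_i\le7$ for $2/\beta\le\xi_i\le L+2$. This bound at the neighbors verifies the hypothesis of part (ii). Hence $u_i\le\bar u$ for $L-2\le\xi_i\le L$. For $\xi_i\ge L$, property 3 and $\dot s_i\le\delta$ give

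$$w_i\le\min\{8e^{(\xi_i-L)/2},\,1/s_*\}.$$

Choose $0<\zeta_0\le\bar u$ with $8(2e)^h\zeta_0^{h-1}\le s_*$ and $2\zeta_0s_*<\theta$. Put $\zeta(\xi)=\max\{\bar ue^{-(\xi-L)/2},\zeta_0\}$. We claim that $u_i<2\zeta(\xi_i)$ whenever $\xi_i\ge L$.

Suppose the claim first fails at site $i$. Before that moment, and for $\xi_i\ge L$, site $i$ and its neighbors have $u\le2e\zeta(\xi_i)$. Therefore

$$(C_i/\gamma)\,w_i\le(2e\zeta)^hw_i\le\zeta/8,$$

by the choices of $\bar u$ and $\zeta_0$. The drift of $u_i$ in the time $\xi_i$ is at most $(C_i/\gamma)w_i-u_i$. Variation of constants then gives, at the moment of failure,

$$u_i\le\bar ue^{-(\xi_i-L)}+\frac18\int_L^{\xi_i}e^{-(\xi_i-\xi)}\zeta(\xi)\,d\xi+\frac{3\varepsilon}{s_*}\le\frac54\zeta(\xi_i)+\frac{3\varepsilon}{s_*}.$$

For small $\varepsilon$ this is a contradiction. So $\rho_i<\theta$ once $\zeta(\xi_i)=\zeta_0$, which defines $T_2$. For $N=\infty$, letting $\zeta_0\to0$ gives the exponential decay. ∎

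We now turn to the persistent state, assuming only (2). Let $N$ be large, and set

$$\lambda=\lceil\eta^{-1/(50d)}\rceil,\qquad T_0=2N^2.$$

Thus $\lambda$ grows exponentially in $N$, and $\eta=O(\lambda^{-50d})$. Lemmas 4–7 hold for **every** initial state. The first says that any activity can launch a front toward a chosen target, at a cost far below that of a front failure.

**Lemma 4.** *Suppose a site within distance $r\le\lambda^9$ of $z$ is active at time $0$. There is an event $H$, determined by time $T_0$, such that $P(H)\ge1/\lambda$ and*

$$P(H,\ z\text{ is inactive throughout }[0,T_0+rT_1])=O(\lambda^{18}\eta).$$

*Proof.* Tag an active subunit closest to $z$. Pass the tag on whenever a subunit strictly closer to $z$ becomes active. The tagged subunit loses its activity at rate at most $2$. So with probability at least $e^{-2t_1}$ this does not happen before $t_1=3/\delta$.

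In that case, let $x_0,\dots,x_{r'}=z$ be a shortest path from the tagged site at time $t_1$. The sites $x_2,\dots,x_{r'}$ have had $C=0$ throughout $[0,t_1]$. With probability tending to one, every site within distance $r$ of $z$ has recovery marks on at least $3N/4$ of its subunits during $[0,t_1]$. Thus, with probability at least $c$, at time $t_1$ the site $x_0$ is active and $x_2,\dots,x_{r'}$ are fresh.

Choose one subunit at $x_1$ and one at $x_2$, as far as these sites exist. With probability at least $cN^{-2h}$, all of the following happen in the next unit of time. Neither they nor the tagged subunit receive inhibition or deactivation marks. Both receive recovery marks. Then the first receives an activation mark that samples the tagged subunit $h$ times. Finally the second receives one that samples the first $h$ times. If $r'\le2$, then $z$ has now been active. Otherwise $x_2$ is active at time $t_1+1$.

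Let $n$ be the number of active subunits at $x_2$. While $1\le n<\theta N$ and $\mu_{x_2}\le1/2$, it increases at rate at least $C_{x_2}N/4$ and decreases at rate $(\gamma+\beta C_{x_2})n$. The ratio of the second rate to the first is at most

$$4\theta+(\vartheta N/n)^{h-1},\qquad\vartheta=(4\gamma/a)^{1/(h-1)}.$$

The probability that $n$ only increases, until $x_2$ fires or $\mu_{x_2}$ exceeds $1/2$, is therefore at least

$$\prod_{1\le n<\theta N}\big[1+4\theta+(\vartheta N/n)^{h-1}\big]^{-1}\ge\exp\Big\{-\theta N\big[4\theta+2(h-1)\sqrt{\vartheta/\theta}\,\big]\Big\}\ge\lambda^{-1/2}.$$

The first inequality uses $\log(1+b^{h-1})\le(h-1)\sqrt b$. The second holds because $\vartheta/\theta=(4/a)^{1/(h-1)}/K$, so the square bracket in the exponent is at most $c_0/(100d)$.

Since $n$ jumps at rate at least $\gamma$ while positive, this climb lasts longer than $N^2$ with probability $O(\eta)$. By Lemma 2, $\mu_{x_2}$ exceeds $1/2$ before firing and before $T_0$ with probability $O(N^2\eta)$.

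Let $H$ be the event that $z$ is active by time $T_0$, or that the fresh path exists at time $t_1$ and $x_2$ fires during $[t_1,T_0]$. Then $P(H)\ge cN^{-2h}\lambda^{-1/2}-O(N^2\eta)\ge1/\lambda$. The last assertion is (5), applied from time $t_1$. ∎

Activity that has lasted a long time has had many chances to launch a front.

**Lemma 5.** *Let $|y-z|\le r\le2\lambda^8$. The probability that $y$ is active at some time in $[\lambda^2,\lambda^2+1]$, while $z$ is inactive throughout $[0,(r+2\lambda^3)T_1]$, is $O(\lambda^{20}\eta)$.*

*Proof.* By (3) we may assume that $y$ is $\lambda^3$-local on $[0,\lambda^2+1]$. Its activity then implies activity within distance $r+\lambda^3$ of $z$ at all times in $[0,\lambda^2]$.

Apply Lemma 4 at each of the first $\lfloor\lambda^2/T_0\rfloor$ times $0,T_0,2T_0,\dots$ at which such activity is present. The probability that it is present at all these times and every trial fails is at most $(1-1/\lambda)^{\lfloor\lambda^2/T_0\rfloor}=O(\eta)$. The probability that some trial succeeds but $z$ is not activated in time is $O(\lambda^{20}\eta)$. ∎

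Lemma 5 does not yet give progress in time, since $z$ might be active only before $y$ is. The next lemma supplies this progress, without any monotonicity.

**Lemma 6.** *The probability that $x$ is active at some time in $[\lambda^2,\lambda^2+1]$, while all sites within distance $\lambda^7$ of $x$ are inactive throughout $[3\lambda^2,\lambda^7]$, is $O(\lambda^{20}\eta)$.*

*Proof.* Put $g=\lambda^3$ and $z_k=x+5k\lambda^4e_1$ for $1\le k\le\lambda^2$.

Suppose first that some $z_k$ has no active site at distance $<g$ at time $0$. By (3), it stays inactive until $3\lambda^2$. By Lemma 5, the activity of $x$ forces it to become active before $\lambda^7$. The exceptional probability is $O(\lambda^{20}\eta)$.

Otherwise each ball $B_k=\{y:|y-z_k|\le2g\}$ initially contains an active subunit. Let $E_k$ be the event that $B_k$ contains one at some time in $[3\lambda^2,t_*]$, where $t_*=3\lambda^2+T_0+3gT_1$. We claim that $P(E_k)\ge1/(2\lambda)$.

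Let $S$ be the first time at which $B_k$ contains exactly one active subunit. The count changes by one at a time, so $S>3\lambda^2$ implies $E_k$. If $S\le3\lambda^2$, one of the two sites $z_k\pm ge_1$, say $z$, is at distance between $g$ and $3g$ from that subunit. At time $S$ there is no activity at distance $<g$ from $z$. By (3), $z$ stays inactive for a further time $3\lambda^2$, except with probability $Ne^{-g}$. By Lemma 4, it is activated within time $T_0+3gT_1$ with probability at least $1/\lambda-O(\lambda^{18}\eta)$. This proves the claim.

Intersect $E_k$ with the event that all sites of $B_k$ are $\lambda^4$-local on $[0,t_*]$. By (3), the resulting events have probability at least $1/(3\lambda)$. They depend on disjoint sets of marks and are therefore independent. All $\lambda^2$ of them fail with probability at most $e^{-\lambda/3}=O(\eta)$. ∎

Set $D=\lambda^8$ and $T=\lceil2T_1\rceil D$.

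**Lemma 7.** *Let $|x-z|\le D$. The probability that $x$ is active at some time in $[\lambda^2,\lambda^2+1]$, while $z$ is inactive throughout $[2\lambda^2,T]$, is $O(\lambda^{7d+27}\eta)$.*

*Proof.* Outside the exceptional event of Lemma 6, some $y$ within $\lambda^7$ of $x$ is active during $[l,l+1]$, for an integer $l\in[3\lambda^2,\lambda^7]$. Apply Lemma 5 from time $l-\lambda^2\ge2\lambda^2$, with $r=D+\lambda^7$. Then sum over the $O(\lambda^{7d+7})$ pairs $(y,l)$. ∎

*Proof of Theorem 2.* For $i\in\mathbb Z$ and $k\ge0$, put

$$x_i=iDe_1,\qquad W_k=[kT,(k+1)T)\cap[\lambda^2,\infty),\qquad I_k=[(k-1)_+T,(k+2)T].$$

Call the block $(i,k)$ *wet* if $x_i$ is active at some time in $W_k$. Call it *good* if the following two conditions hold, and *bad* otherwise.

- Let $l\in W_k$ be an integer, and let $x,z\in\{x_{i-1},x_i,x_{i+1}\}$ with $|x-z|\le D$. If $x$ is active at some time in $[l,l+1]$, then $z$ is active at some time in $[l+\lambda^2,l-\lambda^2+T]$.
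- These three sites are $3VT$-local on $I_k$.

If $(i,k)$ is wet and good, then $(i\pm1,k+1)$ are wet. Indeed, we move the activity from $x_i$ to $x_{i\pm1}$, and then use the first condition with $x=z$ repeatedly until we land in $W_{k+1}$.

By Lemma 7 and (3), given the past before $I_k$, a block is bad with probability at most $q=O(\lambda^{7d+35}\eta)=O(\lambda^{-8})$. Badness is determined by the state at the start of $I_k$ and the marks in $I_k$ within distance $D+3VT$ of $x_i$.

Fix an integer $R>2+6VT/D$, independent of $N$. Sort the blocks by $i$ modulo $R$ and $k$ modulo $3$. Within a class, blocks with the same $k$ are conditionally independent, and different values of $k$ use non-overlapping time intervals. Hence any $m$ given blocks are all bad with probability at most $p^m$, where $p=q^{1/(3R)}$.

We now use the usual contour argument. Rotate the blocks on oriented paths from $(1,0)$ to $(1,2n)$ into a square array, with $(1,0)$ at the lower left and steps going north and east. Let $U$ be the set of cells reachable from that corner by steps out of good cells.

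If $U$ misses the opposite corner, its boundary contains a self-avoiding contour from the left or top side to the bottom or right side, with $U$ on its right. Each eastward or southward edge has a bad cell on its right. Along the contour, the horizontal coordinate minus the vertical one goes from negative to positive. So a contour of length $l$ has at least $l/2$ such edges, at least $l/4$ distinct bad cells, and at most $2l$ possible starting points. The probability of a contour is at most

$$\sum_{l\ge1}2l\,3^lp^{l/4}\le e^{-cN},$$

uniformly in $n$. Adding one step from $(1,2n)$ to $(0,2n+1)$ gives

$$P\big((1,0)\text{ is wet, and the origin is inactive throughout }W_{2n+1}\big)\le e^{-cN}.\tag{6}$$

For (a), start from the seed. By (3) and (5), $x_1$ is inactive until $\lambda^2$ and fires by $DT_1<T$, except with probability $O(\lambda^{16}\eta)$. So $(1,0)$ is wet, and each odd window contains activity at the origin with probability at least $1-e^{-cN}$.

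It remains to turn activity into firing. Given $n$ active subunits at the origin, choose $\min(n,N-n)$ others. In one unit of time, require that none of these subunits receives an inhibition or deactivation mark. Require also that each chosen one receives a recovery mark, followed by an activation mark sampling only from the original $n$. This has probability at least $[c(n/N)^h]^n$. Multiplying over $n=1,2,4,\dots$ shows that an active origin fires within time $\lceil\log_2N\rceil$ with probability at least $e^{-c_1N}$, for a constant $c_1$.

Take the first $M=\lceil e^{2c_1N}\rceil$ odd windows after time $t$. By Markov's inequality, at least half contain activity at the origin, except with probability $2e^{-cN}$. The first active time in each of them starts a new trial. The first $\lceil M/2\rceil$ trials all fail with probability at most $(1-e^{-c_1N})^{M/2}$. They end within time $O(MT)\le e^{c'N}$, which proves (a).

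For (b), make each site fully active with probability $\lambda^{-4d}$, independently, and fully resting otherwise. With probability tending to one, there is an active site within $\lambda^5$ of $x_1$ and none within $\lambda^3$. By (3) and (5), $(1,0)$ is then wet with probability tending to one. By (6), each odd window contains activity at the origin with probability at least $1/2$.

An active subunit stays active for one unit of time with probability at least $e^{-2}$. The long-time average of $P(\rho_0>0)$ is therefore at least $e^{-2}/(4T)\ge e^{-\theta N}$. The process is Feller on a compact space, so any limit point of its time-averaged laws is stationary. Such a limit is translation invariant and obeys the same bound.

Finally, the set of states with no active subunit is absorbing. Conditioning on its complement therefore preserves stationarity, as well as translation invariance. The conditioned law has infinitely many active sites almost surely. ∎

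This mechanism differs from deterministic backfiring, in which the pulse itself loses stability [13]. Here the mean-field pulse never backfires, and the stochastic wake stays below the firing level for an exponentially long time. Small clusters can even be unfavorable. For $N=1$, an active subunit is lost at rate at least $\beta a$ and activates others at total rate at most $2d\alpha$. If $2d\alpha<\beta a$, the seed therefore dies out, at the same rates for which all large clusters sustain activity.

The results have limits. They concern small $\gamma$, Theorem 1 also needs weak coupling, and the constants are far from optimal. The parameter values simulated in [2] are not covered. We do not exclude deterministic wave trains or spirals arising from initial data other than the seed, and we make no claim about critical exponents.

In summary, the fluctuation-driven state observed in [2] exists, in one dimension and in all higher ones, in a range of rates where the deterministic medium carries only a single pulse. In that range it survives for every large finite cluster size. Increasing $N$ only postpones the first backfire, to a time between $e^{cN}$ and $e^{c'N}$, so the limits $N\to\infty$ and $t\to\infty$ do not commute.

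---

[1] M. J. Berridge, M. D. Bootman and P. Lipp, Nature **395**, 645 (1998).

[2] M. Bär, M. Falcke, H. Levine and L. S. Tsimring, Phys. Rev. Lett. **84**, 5664 (2000); arXiv:patt-sol/9910001.

[3] M. Falcke, L. Tsimring and H. Levine, Phys. Rev. E **62**, 2636 (2000).

[4] S. Coombes and Y. Timofeeva, Phys. Rev. E **68**, 021915 (2003).

[5] E. Foxall and N. Lanchier, *Survival and extinction results for a patch model with sexual reproduction*, arXiv:1504.01409.

[6] M. Birkner, A. Callegaro, J. Černý, N. Gantert and P. Oswald, *Survival and complete convergence for a branching annihilating random walk*, arXiv:2304.09127.

[7] R. Durrett and C. Neuhauser, Ann. Appl. Probab. **1**, 189 (1991).

[8] T. Mountford, R. Santos, C. Terra and M. E. Vares, *The contact process with temporary immunity on* $\mathbb Z$, arXiv:2611.19114.

[9] M. Bramson and L. Gray, Z. Wahrsch. Verw. Gebiete **68**, 447 (1985).

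[10] R. Durrett, *Ten Lectures on Particle Systems*, in Lecture Notes in Mathematics 1608 (Springer, 1995).

[11] T. C. Brown and M. G. Nair, J. Appl. Probab. **25**, 210 (1988). The theorem is due to P.-A. Meyer.

[12] R. W. R. Darling and J. R. Norris, Probab. Surveys **5**, 37 (2008).

[13] M. G. Zimmermann *et al.*, Physica D **110**, 92 (1997).
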